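\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rk}[theo]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{Vol}
\newcommand{\Li}{\mathscr{L}}
\newcommand{\Hyp}{(\mathscr{H})}

\title[Stability of steady and expanding Ricci solitons]{A short proof of the dynamical stability of strictly stable steady and expanding gradient Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Deruelle's theorem that strict linear stability implies dynamical stability for steady and expanding gradient Ricci solitons. It consists of one maximum principle, one integration by parts and a linear recursion. It also shows that every $C^k$ norm converges at the rate given by the linearized flow.
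\end{abstract}

\maketitle

\section{Introduction}

Ricci solitons move under the Ricci flow by diffeomorphisms and scalings only. They become stationary once these motions are factored out, and one can ask whether they attract nearby metrics. Let $(M^n,g_0,\nabla f)$ be a complete connected gradient Ricci soliton,
\[
\nabla^2f=\Ric(g_0)+\frac{\kappa}{2}g_0,
\]
which is steady ($\kappa=0$) or expanding ($\kappa=1$). In DeTurck's gauge, the flow for which $g_0$ is stationary is the modified Ricci harmonic map heat flow
\begin{equation}\tag{MRHF}\label{MRHF}
\partial_tg=-2\Ric(g)-\kappa g+\Li_{\nabla f}g+\Li_Vg,\qquad V^k=g^{pq}\left(\Gamma(g)^k_{pq}-\Gamma(g_0)^k_{pq}\right).
\end{equation}
Unless another metric is indicated, norms, balls, curvatures and covariant derivatives are those of $g_0$. The following notions are taken from \cite{Der}.

\begin{defn}
Let $d\mu_f:=e^fd\mu(g_0)$ and $L^2_f:=L^2(d\mu_f)$. The weighted Lichnerowicz operator acts on symmetric $2$-tensors by
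\[
Lh:=-\Delta h-\nabla_{\nabla f}h-2\Rm(h),\qquad \Rm(h)_{ab}:=\Rm_{apqb}h_{pq},
\]
with the convention $\Ric_{ab}=\Rm_{appb}$. The soliton is \emph{strictly stable} with constant $\lambda>0$ if $\int_M\langle Lh,h\rangle d\mu_f\geq\lambda\int_M|h|^2d\mu_f$ for all smooth compactly supported $h$.
\end{defn}

Assumption $\Hyp$ means that $k_0:=\sup_M|\Rm|$ is finite and that
\begin{itemize}
\item in the steady case, $\Ric\geq0$, $\Ric\not\equiv0$, and the scalar curvature $R$ tends to $0$ at infinity;
\item in the expanding case, $\liminf_{x\to\infty}f(x)/d(o,x)^2>0$ for some $o\in M$.
\end{itemize}
By Lemma \ref{growth}, it implies that
\[
v:=\inf\left\{r^{-n}\mu_f(B(x,r))\ :\ x\in M,\ 0<r\leq1\right\}>0.
\]

We prove the main theorem of \cite{Der}, Theorem 1.2 there, in the following sharper form.

\begin{theo}\label{main}
Let $(M^n,g_0,\nabla f)$ be a steady or expanding gradient Ricci soliton which satisfies $\Hyp$ and is strictly stable with constant $\lambda$. There are $\epsilon_0,N>0$, depending only on $n,k_0,\lambda$, with the following property. If $g$ is a smooth metric such that
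\[
I:=\|g-g_0\|_{L^2_f}<\infty\quad\text{and}\quad\|g-g_0\|_\infty\leq\epsilon_0\left(1+I/\sqrt v\right)^{-N},
\]
then \eqref{MRHF} has a smooth solution on $M\times[0,\infty)$ with $g(0)=g$, and for all $k\geq0$ and $t\geq1$,
\[
\|\nabla^k(g(t)-g_0)\|_\infty\leq C(n,k,k_0,\lambda)\left(\|g-g_0\|_\infty+I/\sqrt v\right)e^{-\lambda t}.
\]
\end{theo}

\begin{rk}
Two conventions which are implicit in the statement of \cite{Der} have been made explicit.

First, adding a constant to $f$ rescales $I$ arbitrarily but leaves $I/\sqrt v$ unchanged. If this constant is fixed by requiring $v=1$, the threshold has the form $\epsilon(n,k_0,\lambda,I)$ stated in \cite{Der}. The volume bound enters there through the constant $c(n,g_0)$ in the proof of Theorem 4.4.

Second, the introduction of \cite{Der} restricts attention to non Einstein solitons. We only exclude the Ricci-flat steady ones, for which the statement can fail: see Remark \ref{flat}.
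\end{rk}

Deruelle's theorem is used to deduce dynamical stability from spectral estimates, for instance in \cite{CLL,Law}. Its proof follows Schn\"urer, Schulze and Simon \cite{SSS}. It takes the theory of $\delta$-maximal solutions from \cite{SSS,Shi,Sim}, and adapts the derivative estimates of Shi and Simon, which rest on an auxiliary function of the eigenvalues of $g$. It then controls the unbounded field $\nabla f$ by an identity of Koiso type. Two rounds of interpolation finally give decay in $C^k$, at rates below $2\lambda/(n+2)$.

From \cite{SSS,Der} we keep the exhaustion by Dirichlet problems, the weighted $L^2$ norm as a Lyapunov function, and the use of volume comparison. The rest is replaced by three observations.
\begin{itemize}
\item The maximum principle for a single function bounds $g-g_0$ together with its derivatives, linearly in the data (Lemma \ref{pointwise}). If the nonlinearity is switched off near the boundary of the Dirichlet problems, this interior estimate also yields existence. No nonlinear boundary estimate is needed.
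\item The field $\nabla f$ is controlled by completing a square (Lemma \ref{energy}).
\item Because the estimates are linear, the supremum norms at integer times satisfy a linear recursion. This gives long time existence and the rate $e^{-\lambda t}$ (Section \ref{sec-conv}).
\end{itemize}

Each of these devices has a history. Weighted sums of derivatives belong to Bernstein's method, used for the Ricci flow in \cite{Ban,Shi}. Estimates for the Ricci--DeTurck flow which are linear in the perturbation are known by other methods \cite{KL,BK,CW}. Completing a square is the classical proof of Hardy's inequality; see \cite{MW} for related inequalities on solitons. The recursion is a two-norm inequality in the manner of Doeblin and Fortet \cite{DF}.

We use no result of \cite{Der,SSS,Sim}. Apart from textbook facts (soliton identities, maximum principle, Bishop--Gromov comparison, short time parabolic theory on a compact domain), we only need Shi's formula for the DeTurck operator and his bounds on the derivatives of the curvature. Both are recalled where they are used.

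\section{Existence}

Fix a soliton as in Theorem \ref{main}, and write $X:=\nabla f$ and $h:=g-g_0$. Constants $C$ depend only on $n,k_0,\lambda$, and constants $C_k$ also on the subscript.

By Appendix \ref{app}, the sets $M_s:=\{f\leq\min f+s\}$ are compact. Moreover there are smooth functions $\chi_j:M\to[0,1]$, $j=1,2,\dots$, equal to $1$ on $M_j$ and supported in $M_{2j}$, such that for all $j$ and all $k\geq0$,
\begin{equation}\label{bounds}
|\nabla^k\Rm|+|\nabla^k(\iota_X\Rm)|+|\nabla^{k+2}f|+|\nabla^k\chi_j|\leq C_k,\qquad|X\cdot\chi_j|\leq C.
\end{equation}
We set $\chi_\infty:=1$.

We first write the equation for $h$. The symbol $\ast$ stands for a universal linear combination of contractions, in which additional factors $g$ and $g^{-1}$ are allowed. In a $g_0$-orthonormal frame, Shi's formula \cite[Lemma 2.1]{Shi} and the soliton equation give respectively
\begin{align*}
(-2\Ric(g)+\Li_Vg)_{ab}&=g^{pq}\nabla_p\nabla_qh_{ab}-g^{pq}\left(g_{ac}\Rm_{bpqc}+g_{bc}\Rm_{apqc}\right)+(\nabla h\ast\nabla h)_{ab},\\
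(\Li_Xg-\kappa g)_{ab}&=2\Ric_{ab}+\nabla_Xh_{ab}+h_{ac}\Ric_{bc}+h_{bc}\Ric_{ac}.
\end{align*}
Add these identities, and expand the curvature term using $g^{pq}=\delta_{pq}-h_{pq}+(h\ast h)_{pq}$. The Ricci terms cancel, so \eqref{MRHF} is the case $j=\infty$ of
\begin{equation}\tag{$E_j$}\label{Ej}
\partial_th=-Lh+\chi_jQ(h),\qquad Q(h)=(g^{pq}-g_0^{pq})\nabla_p\nabla_qh+\nabla h\ast\nabla h+\Rm\ast h\ast h.
\end{equation}

Given a solution of \eqref{Ej}, let
\[
\Box:=\partial_t-a^{pq}\nabla_p\nabla_q-\nabla_X,\qquad a:=(1-\chi_j)g_0^{-1}+\chi_jg^{-1}.
\]
Then $\Box h=2\Rm(h)+\chi_j(\nabla h\ast\nabla h+\Rm\ast h\ast h)$. Wherever $|h|\leq1/2$, we have $\frac12g_0^{-1}\leq a\leq2g_0^{-1}$ and
\begin{equation}\label{box}
|\Box h|\leq C\left(|h|+|\nabla h|^2\right),\qquad|\Box\nabla^kh|\leq C_k\Big(|h|+\sum|\nabla^{\nu_1}h|\cdots|\nabla^{\nu_s}h|\Big),
\end{equation}
where the sum runs over $s\geq1$ and $1\leq\nu_1,\dots,\nu_s\leq k+1$ with $\nu_1+\dots+\nu_s\leq k+2$. To see this, use the Ricci identity in the form
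\[
\Box\nabla T=\nabla\Box T+\nabla a\ast\nabla^2T+\left(a\ast\Rm+\nabla^2f\right)\ast\nabla T+\left(a\ast\nabla\Rm+\iota_X\Rm\right)\ast T.
\]
By induction on $k$, every term of $\Box\nabla^kh$ contains at least one factor $\nabla^\nu h$ with $\nu\geq0$. These factors have order at most $k+1$ each and at most $k+2$ in total. The remaining factors are $g$, $g^{-1}$ and the tensors bounded in \eqref{bounds}. This proves \eqref{box}.

The next lemma contains all the pointwise estimates we need. Its parameter $\sigma$ serves to obtain smoothness up to $t=0$. For $\sigma=0$, nothing is assumed about the derivatives of the initial data.

\begin{lemma}\label{pointwise}
There are $\delta_0\in(0,1)$ and $K_2,K_3,\ldots\geq1$, depending only on $n$, $k_0$ and the subscript, such that the following holds. Let $1\leq i<\infty$ and $1\leq j\leq\infty$, and let $\Omega$ be a compact smooth domain whose interior contains $M_{2i}$. Let $h$ be a smooth solution of \eqref{Ej} on $\Omega\times[0,T]$, with $T\leq1$. Suppose that, for some $A\leq\delta_0$, $m\geq2$ and $\sigma\in[0,1]$,
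\[
|h|\leq A\ \text{ on the parabolic boundary},\qquad(\sqrt\sigma\,\chi_i)^k|\nabla^kh|\leq A\ \text{ at $t=0$, for $1\leq k\leq m$}.
\]
Then, on $\Omega\times[0,T]$, we have $|h|\leq1/2$ and
\[
(\sqrt{t+\sigma}\,\chi_i)^k|\nabla^kh|\leq K_mA\qquad\text{for }0\leq k\leq m.
\]
\end{lemma}

\begin{proof}
For $\alpha\in(0,1/2]$ to be chosen, put $\rho:=\alpha\sqrt{t+\sigma}\,\chi_i\leq1$ and
\[
F:=\sum_{k=0}^m\rho^{2k}|\nabla^kh|^2,\qquad G:=\sum_{k=0}^m\rho^{2k}|\nabla^{k+1}h|^2,\qquad W:=\max_{1\leq\nu\leq(2m+2)/3}\rho^\nu|\nabla^\nu h|.
\]
Since $\rho=0$ on $\partial\Omega$, we have $F\leq(m+1)A^2$ on the parabolic boundary. We estimate $\Box F$ at a point where $|h|\leq1/2$ and $W\leq1$, with constants which do not depend on $\alpha$ or $\lambda$. Note that $\rho^{\nu-1}|\nabla^\nu h|\leq\sqrt G$ for $1\leq\nu\leq m+1$.

By \eqref{bounds}, $|\Box\rho^{2k}|\leq C_k\alpha\rho^{2k-2}$ and $|\nabla\rho^{2k}|\leq C_k\alpha\rho^{2k-1}$ for $k\geq1$. Also $\Box|S|^2\leq2|S||\Box S|-|\nabla S|^2$ for any tensor $S$. The product rule therefore gives
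\[
\Box F\leq(-1+C_m\alpha)G+2\sum_{k=0}^m\rho^{2k}|\nabla^kh||\Box\nabla^kh|.
\]
Insert \eqref{box} in the last sum. The term $k=0$ is at most $C|h|G+CF$. For $k\geq1$, the summand $|h|$ contributes at most $F$, and a product with $s=1$ contributes at most $\sqrt{FG}$. A product with $s\geq2$ contributes
\[
\rho^{2k}|\nabla^kh||\nabla^{\nu_1}h|\cdots|\nabla^{\nu_s}h|.
\]
Here there are at least three derivatives of $h$, of total order at most $2k+2$. Assign the weight $\rho^{\nu-1}$ to two factors of highest order and the weight $\rho^\nu$ to the others, $\nu$ being the order of the factor. This uses at most $2k$ powers of $\rho$. The other factors have order at most $(2m+2)/3$, so the contribution is at most $GW^{s-1}\leq GW$. Altogether,
\[
\Box F\leq\left(-1+C|h|+C_m\alpha+C_mW\right)G+C_m\sqrt{FG}+C_mF.
\]

By Young's inequality, there are $\gamma\in(0,1/2]$, \emph{independent of $m$}, and $\beta_m\in(0,1/2]$, $\Lambda_m>0$, such that $\Box F\leq\Lambda_mF$ wherever
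\begin{equation}\label{small}
|h|\leq\gamma,\qquad\alpha\leq\beta_m,\qquad W\leq\beta_m.
\end{equation}
As long as \eqref{small} holds on $\Omega$, the maximum principle gives
\begin{equation}\label{F}
F\leq(m+1)e^{\Lambda_m}A^2,
\end{equation}
which is the desired estimate with $K_m^2=(m+1)e^{\Lambda_m}\alpha^{-2m}$. It remains to check \eqref{small}.

If $m=2$, then $|h|\leq\sqrt F$ and $W\leq\sqrt F$. Take $\alpha=\beta_2$, and choose $\delta_0$ with $3e^{\Lambda_2}\delta_0^2<\min(\gamma,\beta_2)^2$. By \eqref{F} and continuity, $F$ never reaches $\min(\gamma,\beta_2)^2$, so \eqref{small} holds up to time $T$.

If $m\geq3$, we already know that $|h|\leq\gamma$. Since $(2m+2)/3<m$, induction on $m$ gives $W\leq\alpha K_{m-1}$. It suffices to take $\alpha=\beta_m/K_{m-1}$.
\end{proof}

Strict stability is used only in the following lemma.

\begin{lemma}\label{energy}
There is $\delta_1=\delta_1(n,k_0,\lambda)\in(0,1/2]$ with the following property. Let $\Omega$ be a compact smooth domain, and let $h$ be a smooth solution of \eqref{Ej} on $\Omega\times[0,1]$ which vanishes on $\partial\Omega$ and satisfies $|h|\leq A\leq\delta_1$. Then
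\[
\|h(1)\|_{L^2_f(\Omega)}\leq e^{-\lambda+CA}\|h(0)\|_{L^2_f(\Omega)}.
\]
\end{lemma}

\begin{proof}
All integrals are over $\Omega$ and with respect to $d\mu_f$. Let
\[
E:=\int\langle Lh,h\rangle=\int\left(|\nabla h|^2-2\langle\Rm(h),h\rangle\right).
\]
By density, $E\geq\lambda\int|h|^2$, and hence also $\int|\nabla h|^2\leq CE$. Since $\int X\cdot|h|^2=-\int(\Delta f+|X|^2)|h|^2$, we have
\[
0\leq\int\left|\nabla h+\tfrac12df\otimes h\right|^2=\int\left(|\nabla h|^2-\tfrac14|X|^2|h|^2-\tfrac12(\Delta f)|h|^2\right).
\]
As $\Delta f$ is bounded, it follows that $\int|X|^2|h|^2\leq CE$.

The tensor $b:=\chi_j(g^{-1}-g_0^{-1})$ satisfies $|b|\leq C|h|$ and $|\nabla b|\leq C(|h|+|\nabla h|)$, and
\[
\int b^{pq}\langle\nabla_p\nabla_qh,h\rangle=-\int b^{pq}\langle\nabla_qh,\nabla_ph\rangle-\int\left(\nabla_pb^{pq}+b^{pq}\nabla_pf\right)\langle\nabla_qh,h\rangle.
\]
Consequently,
\[
\int\chi_j\langle Q(h),h\rangle\leq CA\int\left(|\nabla h|^2+|h|^2+|X|^2|h|^2\right)\leq CAE.
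\]
If $C\delta_1\leq1$, we obtain $\frac12\frac{d}{dt}\int|h|^2\leq-(1-CA)E\leq-(1-CA)\lambda\int|h|^2$. Integrating in time proves the lemma.
\end{proof}

We recall the classical parabolic theory on a compact smooth domain $\Omega$; see \cite[Chapters IV and VII]{LSU}. Consider a system
\[
\partial_th=a^{pq}(x,h)\nabla_p\nabla_qh+P(x,t,h,\nabla h),\qquad h|_{\partial\Omega}=0,
\]
whose coefficients are smooth for $|h|<1$, with $a$ positive definite. Suppose that the initial datum is smooth, has norm less than $1$, and is compatible: it vanishes on $\partial\Omega$, together with all the time derivatives computed from the equation. Then there is a unique smooth solution for a short time. If the system is linear, possibly inhomogeneous, with smooth coefficients on $\Omega\times[0,T]$, then the solution exists and is smooth on all of $\Omega\times[0,T]$.

\begin{prop}\label{step}
There are $\delta>0$ and $K\geq2$, depending only on $n,k_0,\lambda$, with the following property. For every smooth $h_0\in L^2_f$ with $A:=\|h_0\|_\infty\leq\delta$, equation $(E_\infty)$ has a smooth solution on $M\times[0,1]$ such that $h(0)=h_0$ and
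\[
\sup_{M\times[0,1]}|h|\leq KA,\qquad\|\nabla h(1)\|_\infty\leq KA,\qquad\|h(1)\|_{L^2_f}\leq e^{-\lambda+KA}\|h_0\|_{L^2_f}.
\]
\end{prop}

\begin{proof}
Take $\delta=\min(\delta_0,\delta_1/K_2)$. We may assume that $A>0$. Let $\Omega_j$ be a compact smooth domain whose interior contains $M_{4j}$. Let $h_j$ be the solution of \eqref{Ej} on $\Omega_j$ with zero boundary values and initial datum $\chi_jh_0$, on its maximal interval $[0,T_j)$. The datum is compatible because it vanishes near $\partial\Omega_j$.

For fixed $i$ and $m$, the derivatives of $\chi_jh_0$ up to order $m$ are bounded on $M_{2i}$ independently of $j$. Hence there is $\sigma=\sigma(i,m,h_0)>0$ for which Lemma \ref{pointwise} applies to all $h_j$ with $2j\geq i$. For $t<T_j$ and $t\leq1$, it gives $|h_j|\leq\min(1/2,K_2A)$ on $\Omega_j$ and
\begin{equation}\label{uniform}
|\nabla^kh_j|\leq K_mA\,(t+\sigma)^{-k/2}\quad\text{on }M_i,\qquad0\leq k\leq m.
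\end{equation}
By the equation, all space-time derivatives of $h_j$ are then bounded on $M_i$, uniformly in $j$ and in these $t$.

Suppose that $T_j\leq1$. Taking $i=2j$, we see that $\chi_jQ(h_j)$, which is supported in $M_{2j}$, extends smoothly to $\Omega_j\times[0,T_j]$. Now $h_j$ solves the \emph{linear} system $\partial_th+Lh=\chi_jQ(h_j)$, so it too extends smoothly to time $T_j$. Its value there is compatible and has norm at most $1/2$, so the solution continues beyond $T_j$. This is a contradiction, and therefore $T_j>1$.

By the Arzel\`a--Ascoli theorem, a subsequence of $(h_j)$ converges smoothly on compact subsets of $M\times[0,1]$ to a solution of $(E_\infty)$ with initial datum $h_0$. The first two estimates follow from \eqref{uniform} with $m=2$. The third follows from Lemma \ref{energy}, applied with $K_2A$ in place of $A$, and Fatou's lemma.
\end{proof}

\section{Convergence}\label{sec-conv}

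\begin{proof}[Proof of Theorem \ref{main}]
Adding a constant to $f$, we may assume that $v=1$. Let $0<r\leq1$. On a ball $B(x,r)$, whose weighted volume is at least $r^n$, any tensor $h$ satisfies $|h|\geq|h(x)|-r\|\nabla h\|_\infty$. Hence
\begin{equation}\label{interp}
\|h\|_\infty\leq r\|\nabla h\|_\infty+r^{-n/2}\|h\|_{L^2_f}.
\end{equation}
Take $\delta$ and $K$ from Proposition \ref{step}, and decrease $\delta$ so that $K\delta\leq\min(\lambda/2,\delta_0)$. Fix
\[
r:=\frac{e^{-\lambda}}{2K},\qquad N:=2+\frac{4\log K}{\lambda},\qquad\epsilon_0:=\left(\frac{\delta r^{n/2}}{2}\right)^N.
\]
With $h(0):=g-g_0$ and $D:=1+2r^{-n/2}I$, the assumption of the theorem gives $\|h(0)\|_\infty\leq(\delta/D)^N\leq\delta$.

We apply Proposition \ref{step} on $[0,1]$, $[1,2]$, and so on. The pieces join smoothly, because the equation expresses time derivatives in terms of space derivatives. Write $A_\ell:=\|h(\ell)\|_\infty$ and $B_\ell:=\|h(\ell)\|_{L^2_f}$. Suppose that the solution has been built on $[0,J]$, with $A_\ell\leq\delta$ for $\ell<J$. For these $\ell$, Proposition \ref{step} and \eqref{interp} give
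\begin{equation}\label{rec}
A_{\ell+1}\leq KA_\ell,\qquad B_{\ell+1}\leq e^{-\lambda+KA_\ell}B_\ell,\qquad A_{\ell+1}\leq\tfrac12e^{-\lambda}A_\ell+r^{-n/2}B_{\ell+1}.
\end{equation}
By induction, the last inequality shows that for any $b\geq0$ and $0<\omega\leq\lambda$,
\begin{equation}\label{transfer}
B_\ell\leq be^{-\omega\ell}\ \text{ for all }\ell\leq J\quad\Longrightarrow\quad A_\ell\leq\left(A_0+2r^{-n/2}b\right)e^{-\omega\ell}\ \text{ for all }\ell\leq J.
\end{equation}

Since $K\delta\leq\lambda/2$, we have $B_\ell\leq Ie^{-\lambda\ell/2}$, and so $A_J\leq De^{-\lambda J/2}$. We also have $A_J\leq K^JA_0$. By the choice of $N$,
\[
A_J\leq\left(K^JA_0\right)^{1/N}\left(De^{-\lambda J/2}\right)^{1-1/N}\leq A_0^{1/N}De^{-\lambda J/4}\leq\delta e^{-\lambda J/4}.
\]
Thus the construction never stops, and $\sum_\ell A_\ell\leq C$. The second inequality of \eqref{rec} now improves to $B_\ell\leq CIe^{-\lambda\ell}$. Applying \eqref{transfer} with $\omega=\lambda$, we get
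\[
A_\ell\leq C(A_0+I)e^{-\lambda\ell}\qquad\text{for all }\ell\geq0.
\]

Finally, let $t\geq1$ and $\ell=\lfloor t\rfloor$. On $M\times[t-1,t]$ we have $|h|\leq A:=K\max(A_{\ell-1},A_\ell)\leq\delta_0$. Apply Lemma \ref{pointwise} on this time interval, with $j=\infty$, $\sigma=0$, $m=k+2$ and $i$ arbitrarily large. It yields
\[
\|\nabla^kh(t)\|_\infty\leq K_{k+2}A\leq C_k(A_0+I)e^{-\lambda t}.\qedhere
\]
\end{proof}

\appendix
\section{The background soliton}\label{app}

\subsection{Soliton identities}
The following consequences of the soliton equation are standard \cite[Chapter 1]{Chow}:
\[
\nabla R=-2\Ric(X),\qquad|X|^2+R-\kappa f=\mathrm{const},\qquad\Delta R+X\cdot R=-2|\Ric|^2-\kappa R.
\]
The Ricci identity for $\nabla^3f$ also gives $\Rm_{abcd}X_d=\pm(\nabla_a\Ric_{bc}-\nabla_b\Ric_{ac})$.

Since $\nabla X$ is bounded, $X$ is complete. The soliton therefore generates a complete Ricci flow on $[-1/2,0]$ with $|\Rm|\leq2k_0$, equal to $g_0$ at time $0$. Shi's estimates \cite{Shi} state that any such flow satisfies $|\nabla^k\Rm|\leq C(n,k,k_0)$ at time $0$. This gives the bounds in \eqref{bounds} on the derivatives of $\Rm$, $\iota_X\Rm$ and $\nabla^2f$.

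\subsection{The potential function and weighted volumes}
The growth estimate below is well known; see \cite{CN} for the steady case.

\begin{lemma}\label{growth}
Assume $\Hyp$ and fix $o\in M$. There are $c,c'>0$ such that $f\geq c\,d(o,\cdot)^{1+\kappa}-c'$. Moreover, $v>0$.
\end{lemma}

\begin{proof}
For expanders, the first claim is part of $\Hyp$. In the steady case, $R>0$ by the strong maximum principle, so the constant $\Theta:=|X|^2+R$ is positive. The set $Z:=\{R\geq\Theta/2\}$ is compact. Along the flow line of $-X$ starting at $x$, the derivative of $R$ is $2\Ric(X,X)\geq0$. The line therefore stays in the compact set $\{R\geq R(x)\}$, on which $f$ is bounded. Outside $Z$ we have $|X|^2>\Theta/2$, so the line reaches $Z$, and
\[
f(x)\geq\min_Zf+\sqrt{\Theta/2}\;d(x,Z).
\]

Now let $d=d(o,x)$ and $r\leq1$. Since $B(o,1)\subset B(x,d+1)$, the Bishop--Gromov theorem bounds $r^{-n}\vol B(x,r)$ from below by a positive multiple of $(1+d)^{-n}$ in the steady case, and of $e^{-Cd}$ in the expanding case. In both cases this decay is outweighed by the growth of $\inf_{B(x,1)}e^f$.
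\end{proof}

In particular, $f$ is proper and attains its minimum. Evaluating the constant $|X|^2+R-\kappa f$ at a minimum point gives $|X|^2\leq f-\min f+C$. Fix a smooth function $\theta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set $\chi_j:=\theta((f-\min f)/j)$. On the support of $\chi_j$ we have $|X|^2\leq Cj$. The bounds on $\chi_j$ in \eqref{bounds} then follow from the chain rule.

\begin{rk}\label{flat}
The condition $\Ric\not\equiv0$ cannot be dropped in the steady case. Consider the flat cylinder $\mathbb R\times\mathbb T^{n-1}$ with $f=x$, the first coordinate. It is strictly stable with $\lambda=1/4$, by the identity in the proof of Lemma \ref{energy}. For small $c>0$, let $h(0)=c\,\theta(x+1)g_0$, which belongs to $L^2_f$.

Along any solution which stays sufficiently close to $g_0$, we have $\Box h=\nabla h\ast\nabla h$, and hence $\Box|h-cg_0|^2\leq0$. Comparing with the supersolutions $e^{3t}(e^x+\eta e^{-x})$ and letting $\eta\downarrow0$ gives $|h-cg_0|^2\leq e^{3t+x}$. Letting $x\to-\infty$, we find $\|h(t)\|_\infty\geq c\sqrt n$ for all $t$.
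\end{rk}

\end{document}
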